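\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\renewcommand\thesection{\Roman{section}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\etal}{\textit{et~al.}}
\newcommand{\hub}{%
  \foreach \a/\n in {90/K,210/I,330/J}{
    \begin{scope}[rotate=\a]
      \coordinate (\n p) at (.6,.3); \coordinate (\n m) at (.6,-.3);
      \draw[gray] (.6,.3)--(2.2,.3) (.6,-.3)--(2.2,-.3);
      \foreach \d in {.6,1.2,1.8} {\draw[gray] (\d,.3)--(\d,-.3);}
    \end{scope}}
  \draw[gray] (Kp)--(Im) (Ip)--(Jm) (Jp)--(Km);
  \node at (90:2.5) {$k$}; \node at (210:2.5) {$i$}; \node at (330:2.5) {$j$};}
\newcommand{\zig}[2]{\draw[ultra thick,rotate=#1,yscale=#2]
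  (.6,.3)--(.6,-.3)--(1.2,-.3)--(1.2,.3)--(1.8,.3)--(1.8,-.3)--(2.2,-.3);}

\title{\textbf{Six longest paths with no common vertex}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Skupie\'n showed in 1996 that seven longest paths of a connected graph may have no common vertex. Ekstein, Fujita, Kabela, and Teska conjectured that this cannot happen with six or fewer. We disprove their conjecture: there is a connected planar graph of maximum degree three in which some six longest paths have no common vertex, although any five have one. We prove the same for the longest cycles of a 2-connected planar graph of maximum degree three.
\end{abstract}

\section{Introduction}

Two longest paths of a connected graph always meet. Gallai~\cite{Gallai} asked in 1966 whether a single vertex lies on all the longest paths, and Walther~\cite{Walther} showed that this can fail. Walther and Voss~\cite{WV} and Zamfirescu~\cite{Z76} later gave an example on 12 vertices. One response to these examples is to look for a small set of vertices that meets every longest path. Cerioli, Fernandes, G\'omez, Guti\'errez, and Lima~\cite{CFGGL} found such a set of size at most the treewidth, and Norin \etal~\cite{NSTW} found one of size $O(\sqrt n)$ in every connected graph on $n$ vertices.

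Another response is to keep the single vertex and limit the number of paths: \emph{For which~$k$ do any $k$ longest paths of a connected graph have a common vertex?} The case $k=3$ is a well-known question of Zamfirescu~\cite{Z01}. It has a positive answer for outerplanar graphs, by Axenovich~\cite{Axenovich}, and for graphs whose nontrivial blocks are Hamiltonian, by de Rezende \etal~\cite{Rezende}. In series-parallel graphs the answer is positive for every~$k$, by Chen \etal~\cite{Chen}. Guti\'errez and Valqui~\cite{GV} showed that three longest paths with no common vertex would have to meet pairwise in at least six vertices.

On the negative side, Skupie\'n~\cite{Skupien} constructed, for each $k\ge7$, a connected graph in which some $k$ longest paths have no common vertex while any $k-1$ have one. Jendrol' and Skupie\'n~\cite{JS} did the same for longest cycles in 2-connected graphs. As far as we know, the value seven has not been lowered in either setting. Ekstein, Fujita, Kabela, and Teska~\cite{EFKT} conjectured that it is optimal for paths, that is, that any $k$ longest paths of a connected graph have a common vertex when $3\le k\le6$.

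Here we settle the case $k=6$, and thereby disprove that conjecture. We show that:
\begin{itemize}
\item some 2-connected planar graph of maximum degree three has six longest cycles with no common vertex (Theorem~\ref{thm:cycles});
\item some connected planar graph of maximum degree three has six longest paths with no common vertex (Theorem~\ref{thm:paths}).
\end{itemize}
In these graphs, any five longest cycles or paths, respectively, do have a common vertex. The cases $k\in\{3,4,5\}$ remain open.

Cerioli \etal~\cite{CFGGL} record how often a longest path touches a small separator and whether it crosses it, and they force intersections by showing that otherwise an exchange of pieces would give a longer path. Our bookkeeping is similar, but serves the opposite purpose. Our graphs are divided by small edge cuts into pieces so simple that the record controls the length of a path, and we choose the lengths so that no exchange is profitable. Three ingredients are borrowed. Ladders whose rungs must be traversed occur in the exclusive-or gadget of Garey, Johnson, and Tarjan~\cite{GJT}. Cubic graphs in which any two color classes form a Hamiltonian cycle, and their construction by inserting triangles, go back to Kotzig~\cite{Kotzig}. Pendant paths are the usual way of prescribing the ends of a longest path, as in the 12-vertex example.

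Section~\ref{sec:def} introduces the graphs we work with and establishes their basic properties. Section~\ref{sec:cycles} contains the example for cycles. The example for paths needs an auxiliary cubic graph, which is built in Section~\ref{sec:aux} and used in Section~\ref{sec:paths}. Section~\ref{sec:end} lists some questions.

\section{Definitions and notation}\label{sec:def}

Graphs are finite and, apart from the graph $\Theta$ below, simple. The length $|P|$ of a path or cycle~$P$ is its number of edges. We write $[A]$ for $1$ if the statement $A$ holds and for $0$ otherwise.

The \emph{colors} $1,2,3$ are the nonzero elements of the group $\mathbb Z_2^2$. From now on $i,j,k$ denote the three colors in some order, so that $i+j=k$. A \emph{colored cubic graph} is a cubic graph with a proper edge coloring in these colors. We write $F_k$ for the spanning subgraph formed by the edges whose color is not~$k$. A colored cubic graph $\Gamma$ is \emph{coherent} if
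\begin{enumerate}
\item[(C1)] each of $F_1,F_2,F_3$ is a Hamiltonian cycle;
\item[(C2)] $\Gamma$ has a plane drawing in which the colors $1,2,3$ appear clockwise around every vertex;
\item[(C3)] there is a map $\lambda\colon V(\Gamma)\to\mathbb Z_2^2$ such that every edge $uv$ has color $\lambda(u)+\lambda(v)$.
\end{enumerate}

Let $\Theta$ consist of a \emph{positive} vertex and a \emph{negative} vertex joined by three edges, one of each color. To \emph{truncate} a vertex $v$ is to replace it by a triangle $v_1v_2v_3$. The vertex $v_i$ takes over the edge of color $i$ at~$v$, the edge $v_iv_j$ receives color~$k$, and the three new vertices receive the sign opposite to that of~$v$.

\begin{prop}\label{prop:coherent}
If $\Gamma$ is obtained from $\Theta$ by truncations and all its vertices have the same sign, then $\Gamma$ is coherent.
\end{prop}
\begin{proof}
The graph $\Theta$ satisfies (C1), and truncation preserves (C1). Draw $\Theta$ so that the colors appear clockwise at the positive vertex and counterclockwise at the negative one. When a vertex is truncated in the plane, the cyclic order of the colors at the new vertices is the reverse of the old one. Hence the sign always determines the cyclic order, and (C2) holds, possibly after a reflection.

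For (C3), we maintain a map $\lambda$ with the following property. For each edge $uv$, the sum $\lambda(u)+\lambda(v)$ is the color of $uv$ if $u$ and $v$ have the same sign, and is $0$ otherwise. Start with $\lambda=0$ on~$\Theta$. When $v$ is truncated, put $\lambda(v_i)=\lambda(v)+i$. The sum on $v_iv_j$ is then~$k$. On the old edge of color~$i$, the sum changes by $i$ and the sign of one end changes. So the property is preserved.
\end{proof}

Fix an even integer $\ell\ge4$ and a colored cubic graph~$\Gamma$. The \emph{ladder graph} $\Lambda(\Gamma)$ is defined as follows. For each edge $uv$ of~$\Gamma$, of color $i$ say, take two new paths on $\ell$ vertices, called \emph{rails}. One runs from a vertex $u_{ij}$ to a vertex $v_{ik}$, and the other from a vertex $u_{ik}$ to a vertex~$v_{ij}$. For $1\le t\le\ell$, join the $t$-th vertices of the two rails by an edge, the $t$-th \emph{rung}. The result is the \emph{ladder} of~$uv$. Finally, for each vertex $v$ of~$\Gamma$, add the three \emph{links} $v_{12}v_{21}$, $v_{13}v_{31}$, and~$v_{23}v_{32}$. See Figure~\ref{fig:hub}.

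\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.8]
\hub
\zig{210}{1} \zig{330}{-1}
\draw[ultra thick] (Ip)--(Jm);
\node at (0,-2) {$x_v=0$};
\begin{scope}[xshift=7cm]
\hub
\zig{210}{-1} \zig{330}{1}
\draw[ultra thick] (Kp)--(Im) (Jp)--(Km);
\draw[ultra thick,rotate=90] (.6,.3)--(1.2,.3)--(1.2,-.3)--(.6,-.3);
\node at (0,-2) {$x_v=1$};
\end{scope}
\end{tikzpicture}
\caption{The three ladders at a vertex $v$ of $\Gamma$, and the two ways of passing from the ladder of color $i$ to the ladder of color~$j$.}
\label{fig:hub}
\end{figure}

\begin{prop}\label{prop:planar}
If $\Gamma$ is coherent, then $\Lambda(\Gamma)$ is cubic, planar, and 2-connected.
\end{prop}
\begin{proof}
The graph is cubic and connected, and every edge lies on a cycle of length four or six. So it is 2-connected. In a drawing as in (C2), each side of an edge of color $i$ faces color $j$ at one end and color $k$ at the other. We can therefore draw the rails along the two sides of each edge, and the links in the corners at each vertex, without crossings.
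\end{proof}

A ladder has $\ell+1$ \emph{gaps}, each consisting of two edges. For $0<t<\ell$, gap $t$ consists of the rail edges between rungs $t$ and~$t+1$. Gaps $0$ and $\ell$ consist of the links that meet the first and the last rung, respectively. We regard such a link as a continuation of the rail that it meets. Gap $\ell/2$ is the \emph{middle gap}.

The edges of $\Lambda(\Gamma)$ will later be subdivided, so we allow a path to end in the interior of an edge. A \emph{route} is either a cycle of $\Lambda(\Gamma)$, or a path whose two ends are interior points of edges in the middle gaps of two different ladders. In the second case these two ladders are \emph{split}. We view a split ladder as two \emph{halves} with $\ell/2$ rungs each. The last gap of a half consists of the initial pieces, on its side, of the two edges of the middle gap. Every vertex of $\Lambda(\Gamma)$ has degree $0$ or $2$ in a route.

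Adapting a term of~\cite{CFGGL}, we say that a route \emph{$t$-touches} a gap if it contains exactly $t$ of its two edges. A gap that is 0-touched is \emph{empty}. An unsplit ladder, or a half, is \emph{odd} if all its gaps are 1-touched, and \emph{even} if none of them is.

\begin{prop}\label{prop:ladder}
Let $R$ be a route. Every unsplit ladder is odd or even, and every split ladder has one odd half and one even half. Moreover, the following hold in an unsplit ladder or a half.
\begin{enumerate}
\item[(a)] If it is odd, then a rung is in $R$ if and only if the edges of $R$ in the two adjacent gaps lie on different rails.
\item[(b)] If it is even, then a rung is in $R$ if and only if exactly one of the two adjacent gaps is empty. The empty gaps are consecutive, unless $R$ is a cycle contained in the ladder. In either case, $R$ contains at most two of the rungs.
\end{enumerate}
\end{prop}
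\begin{proof}
The edges that leave a rung are those of the two adjacent gaps, and both ends of the rung have degree $0$ or $2$ in~$R$. So consecutive gaps are touched with the same parity, and the rung belongs to $R$ exactly in the cases stated. The halves of a split ladder have different parities because exactly one end of $R$ lies between them. If, in the even case, a nonempty gap lies between two empty ones, then $R$ contains a cycle with two rungs inside the ladder, and so $R$ is that cycle.
\end{proof}

An even unsplit ladder with no empty gap is \emph{crossed}. The route runs along both of its rails and contains none of its rungs.

Let $v$ be a vertex of~$\Gamma$. Each link at $v$ belongs to the end gaps of two ladders, so either none or two of the three ladders are odd at their end at~$v$. If those of colors $i$ and $j$ are, we call $k$ the \emph{idle color} of~$v$. In that case, among the links at~$v$, the route contains either only $v_{ij}v_{ji}$, or exactly the other two. We put $x_v=0$ in the first case and $x_v=1$ in the second, as in Figure~\ref{fig:hub}. Thus $x_v=1$ means that the route enters the ladder of the idle color.

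\begin{prop}\label{prop:rungs}
Let $R$ be a route for which every vertex of $\Gamma$ has an idle color, and let $uv$ be an edge of $\Gamma$ whose ladder is not split.
\begin{enumerate}
\item[(a)] If the ladder is even and not crossed, then $R$ contains exactly $x_u+x_v$ of its rungs. If it is crossed, then $x_u=x_v=1$.
\item[(b)] If the ladder is odd, $u$ and $v$ have the same idle color, and $x_u=x_v$, then $R$ misses at least one of its rungs.
\end{enumerate}
\end{prop}
\begin{proof}
In an even ladder, the end gap at $u$ is empty exactly when $x_u=0$. So (a) follows from Proposition~\ref{prop:ladder}(b). For (b), let $uv$ have color $i$ and let $k$ be the idle color. The links of $R$ meet the ladder at $u_{ij}$ and $v_{ij}$ if $x_u=x_v=0$, and at $u_{ik}$ and $v_{ik}$ if $x_u=x_v=1$. In both cases these vertices lie on different rails. By Proposition~\ref{prop:ladder}(a), the number of rungs in $R$ is odd, whereas $\ell$ is even.
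\end{proof}

Now let $\Gamma$ be coherent. A cycle of $\Lambda(\Gamma)$ is \emph{alternating} if all vertices of $\Gamma$ have the same idle color~$k$, the values $x_v$ alternate along~$F_k$, the cycle contains all rungs of the odd ladders, and no ladder is crossed. By (C3), the labels $\lambda(v)$ alternate along $F_k$ between the two cosets of the subgroup~$\{0,k\}$. Hence $\{v:x_v=1\}=\lambda^{-1}(X)$ for one of these cosets~$X$. The pair $(k,X)$ is the \emph{type} of the cycle. There are six types.

The ends of an edge $uv$ of color $k$ have labels in the same coset, so $x_u=x_v$. If this value is~$0$, then the cycle avoids the ladder of $uv$ entirely. An alternating cycle is \emph{full} if every ladder of color $k$ with $x_u=x_v=1$ has exactly one empty gap.

\begin{prop}\label{prop:six}
Let $\Gamma$ be coherent.
\begin{enumerate}
\item[(a)] For each type there is a full cycle of that type which, in each even ladder, contains no rung other than the second and the third.
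\item[(b)] All full cycles have the same number of edges that are not rungs. Every other alternating cycle has fewer.
\item[(c)] A family of full cycles has a common vertex if and only if some type does not occur in it.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Given $(k,X)$, put $x_v=[\lambda(v)\in X]$ and choose the links accordingly. For an edge $uv$ of $F_k$ we have $x_u\ne x_v$, so the chosen links meet its ladder at the two ends of the same rail. Join them by the path through all $\ell$ rungs. In each ladder of color $k$ with $x_u=x_v=1$, take rungs $2$ and $3$ and all rail edges outside gap~$2$. The result follows $F_k$ once around, so it is a single cycle by~(C1).

(b) Let $\nu=|V(\Gamma)|$. An alternating cycle has $3\nu/2$ links, and it has $\ell-1$ rail edges in each of the $\nu$ odd ladders. It enters $\nu/4$ even ladders. In each of them it has at most $2(\ell-2)$ rail edges, with equality exactly when just one gap is empty.

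(c) Every vertex of $\Lambda(\Gamma)$ lies in a ladder. Let $uv$ have color~$k$, and let $X$ be the coset of $\{0,k\}$ that does not contain~$\lambda(u)$. A full cycle of type $(k,X)$ avoids the ladder of~$uv$. A full cycle of any other type contains all vertices of this ladder, since the ladder is then either odd with all its rungs used, or even with exactly one empty gap. Every type arises from some edge $uv$ in this way, and the claim follows.
\end{proof}

It remains to make the full cycles longest. Let $w$ assign a positive integer \emph{weight} to each rung, and let $w(R)$ be the total weight of the rungs of a route~$R$. We call $w$ \emph{balanced with value~$W$} if
\begin{enumerate}
\item[(B1)] every cycle of $\Lambda(\Gamma)$ has weight at most $W$, and every cycle of weight $W$ is alternating;
\item[(B2)] for each type there is a full cycle of that type with weight~$W$.
\end{enumerate}
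Let $N$ be the number of edges of $\Lambda(\Gamma)$ that are not rungs. Let $S(\Gamma,w)$ be the unweighted graph obtained by replacing each of these edges by a path of length~$3$, and each rung $r$ by a path of length~$3Nw(r)$. We identify the routes of $\Lambda(\Gamma)$ with the corresponding cycles and paths of~$S(\Gamma,w)$. Note that
\begin{equation}\label{eq:light}
\text{a route of weight less than $W$ has length at most $3N(W-1)+3N=3NW$.}
\end{equation}

\begin{prop}\label{prop:balanced}
Let $\Gamma$ be coherent and let $w$ be balanced with value~$W$. The longest cycles of $S(\Gamma,w)$ are exactly the full cycles of weight~$W$, and their length is at least $3NW+3$. Any five of them have a common vertex, and six of different types have none.
\end{prop}
\begin{proof}
A cycle of weight $W$ has an edge that is not a rung, so its length is at least $3NW+3$. The description of the longest cycles now follows from \eqref{eq:light}, (B1), (B2), and Proposition~\ref{prop:six}(b). A cycle through a subdivision vertex contains both ends of the subdivided edge, so the last sentence follows from Proposition~\ref{prop:six}(c).
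\end{proof}

\section{Longest cycles}\label{sec:cycles}

Truncating the negative vertex of $\Theta$ gives $K_4$, which is therefore coherent. This graph is enough for cycles.

\begin{lemma}\label{lem:K4}
For $\Gamma=K_4$ and $\ell=6$, the constant weight $1$ is balanced with value~$26$.
\end{lemma}
\begin{proof}
Let $C$ be a cycle of~$\Lambda(K_4)$. The edges with odd ladders form a subgraph of $K_4$ in which all degrees are even. If there are at most three such edges, then $w(C)\le3\cdot6+3\cdot2=24$ by Proposition~\ref{prop:ladder}. Otherwise they form one of the 4-cycles~$F_k$, and Proposition~\ref{prop:rungs} gives
\[
w(C)\ \le\ 24+\sum_{v}x_v-\sum_{uv\in F_k}[x_u=x_v]
\ =\ 24+\sum_{uv\in F_k}\Bigl(\frac{x_u+x_v}{2}-[x_u=x_v]\Bigr).
\]
Each of the four terms of the last sum equals $1/2$ if $x_u\ne x_v$, and is at most $0$ otherwise. Hence $w(C)\le26$. Equality requires that the values $x_v$ alternate, that no rung of an odd ladder is missed, and that no ladder is crossed. This is~(B1). Every full cycle has $24+2$ rungs, so (B2) follows from Proposition~\ref{prop:six}(a).
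\end{proof}

\begin{theorem}\label{thm:cycles}
There is a 2-connected planar graph of maximum degree three in which some six longest cycles have no common vertex, while any five longest cycles have one.
\end{theorem}
\begin{proof}
Take $S(K_4,w)$ with $w$ as in Lemma~\ref{lem:K4}, and apply Propositions~\ref{prop:planar} and~\ref{prop:balanced}.
\end{proof}

\section{An auxiliary cubic graph}\label{sec:aux}

To pass from cycles to paths, we shall open each of six longest cycles at some edge and attach long pendant paths at both ends of that edge. The difficulty is that a path may start at one opening and end at another. Such a path has an odd number of edges in every cut between the two openings, whereas a cycle has an even number. In this section we build a cubic graph in which the odd behavior is penalized.

View the edges of $\Theta$ as three \emph{tracks}, numbered by their colors, that run from the positive vertex $s$ on the left to the negative vertex $s'$ on the right. To add a \emph{tie} between two tracks, subdivide the last edge of each and join the two new vertices. This is the same as truncating~$s'$ and giving the name $s'$ to the new vertex on the third track, and we assign colors and signs accordingly. A \emph{$k$-run} is a sequence of eight consecutive ties between tracks $i$ and~$j$. A \emph{block} is a 1-run followed by a 2-run and a 3-run; see Figure~\ref{fig:block}. Let $H_0$ be obtained from $\Theta$ by adding $q=1750$ blocks from left to right.

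\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=.42,yscale=.6]
\foreach \y/\n in {2/1,1/2,0/3}{\draw (0,\y)--(27,\y); \node[left] at (0,\y) {\n};}
\foreach \x in {1,...,8}{\draw (\x,0)--(\x,1); \node at (\x,0) {\tiny$\bullet$}; \node at (\x,1) {\tiny$\bullet$};}
\foreach \x in {10,...,17}{\draw (\x,0)--(\x,2); \node at (\x,0) {\tiny$\bullet$}; \node at (\x,2) {\tiny$\bullet$};}
\foreach \x in {19,...,26}{\draw (\x,1)--(\x,2); \node at (\x,1) {\tiny$\bullet$}; \node at (\x,2) {\tiny$\bullet$};}
\draw[ultra thick] (0,2)--(10,2) (8,1)--(19,1) (17,0)--(27,0);
\end{tikzpicture}
\caption{A block of $H_0$. The thick edges are the bypasses of its three runs. The crossings disappear when the tracks are drawn on a cylinder.}
\label{fig:block}
\end{figure}

A \emph{cross-section} is the set of three track edges that lie between two consecutive ties, or before the first tie, or after the last one. It is an edge cut with one edge of each color. At a tie, the two tracks involved exchange colors, and the tie has the color of the edge on the third track. As eight is even, track $i$ has color $i$ between runs. The \emph{bypass} of a $k$-run is the edge of track $k$ that passes by its eight ties. Both the bypass and the ties of a $k$-run have color~$k$, and different runs have different bypasses.

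The negative vertices of $H_0$ are $s'$ and the ends of every second tie. Let $H$ be obtained by truncating all of them, and keep the names of the edges of~$H_0$. All vertices of $H$ are positive. Let $B_1,\dots,B_q$ be the vertex sets of the blocks in~$H$, each of size $24+3\cdot24=96$. Let $B_0=\{s\}$, and let $B_{q+1}$ be the triangle that replaces~$s'$. Every edge lies within one of these sets or joins two consecutive ones. The edges between $B_b$ and $B_{b+1}$ form a cross-section, denoted by~$Z_b$. The cross-sections of a block include the two that bound it.

The \emph{score} $\varphi(e)$ of an edge $e$ of $H$ is $1$ if $e$ is a tie, $8$ if $e$ is a bypass, and $0$ otherwise. For a subgraph~$F$, let $\varphi(F)$ be the total score of its edges, and let $\varphi_B(F)$ be the part of this total that comes from the ties and bypasses of the runs of a block~$B$. Thus $\varphi_B(F)\le48$ for every~$F$, and $\varphi_B(F_k)=32$ for every color~$k$.

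A \emph{selection} is a map $\kappa$ from $V(H)$ to the colors; in the next section it will record the idle colors of a route. An edge $uv$ of color $k$ is \emph{used} if neither of $\kappa(u),\kappa(v)$ equals~$k$, and \emph{split} if exactly one of them does. A used edge is \emph{mixed} if $\kappa(u)\ne\kappa(v)$. Let $F$ be the spanning subgraph formed by the used edges, let $c$ be its number of components, and let $\mu$ be the number of mixed edges. The \emph{excess} of $\kappa$ is
\[
\ex(\kappa)=\mu+200\,\bigl(\varphi(F)-32q\bigr)-8000\,(c-1).
\]
A constant selection has excess~$0$, by (C1).

Fix a selection~$\kappa$. A block is \emph{broken} if it is the first or the last of the sets $B_0,\dots,B_{q+1}$ met by some component of~$F$. Some component starts in $B_0$ and some component ends in~$B_{q+1}$, so
\begin{equation}\label{eq:broken}
\text{at most $2(c-1)$ of the blocks $B_1,\dots,B_q$ are broken.}
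\end{equation}
A block is \emph{clean} if it is not broken and contains no end of a split edge.

\begin{lemma}\label{lem:clean}
In a clean block $B$, the numbers of used edges in the cross-sections all have the same parity.
\begin{enumerate}
\item[(a)] If they are even, then $\kappa$ has a constant value $k$ on~$B$, the edge of color $k$ is the only unused edge of each cross-section of~$B$, and $\varphi_B(F)=32$.
\item[(b)] If they are odd, then $\varphi_B(F)\le30$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each vertex $v$ of $B$ has degree two in~$F$, and its unused edge has color~$\kappa(v)$. This gives the claim on parities. Every component of $F$ that meets $B$ has vertices on both sides of~$B$. Hence $F$ has no cycle inside~$B$, and every cross-section of $B$ has a used edge.

Consider a triangle in $B$ that replaces a vertex of~$H_0$. The number of used edges leaving it is even and nonzero, so it is two. If the third leaving edge has color~$k$, then the unused edge of the triangle also has color~$k$, and $\kappa=k$ on the whole triangle. We may therefore contract these triangles and argue in~$H_0$.

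(a) Each cross-section has exactly one unused edge. Consider a tie, and let $k$ be the color of the unused edge in the cross-section to its left. If that edge passes by the tie, then it is also the unused edge of the next cross-section. The tie, which has color~$k$, is then unused. Otherwise that edge meets one end of the tie, and so the tie is used. At the other end of the tie the left edge is used, so the right edge, which has color~$k$, is not. In both cases $\kappa=k$ at the ends of the tie, and the unused edge of the next cross-section has color~$k$. By induction, $F$ agrees with $F_k$ on all edges that meet~$B$.

(b) We show that each run contributes at most~$10$. If its bypass is unused, it contributes at most~$8$. Suppose that the bypass is used. In each of the nine cross-sections of the run, the other two edges are then both used or both unused, and a tie is used exactly where this status changes. Among three successive used ties, either the first two or the last two would lie on a cycle of $F$ inside~$B$. So at most two ties are used, and the run contributes at most $8+2$.
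\end{proof}

The next lemma adds up these estimates over all blocks.

\begin{lemma}\label{lem:excess}
Let $\kappa$ be a selection.
\begin{enumerate}
\item[(a)] If no edge is split and $\kappa$ is not constant, then $\ex(\kappa)<0$.
\item[(b)] If exactly two edges are split, one in $Z_a$ and one in~$Z_b$, where $1\le a$ and $a+250\le b<q$, then $\ex(\kappa)\le-36000$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a block \emph{regular} if it is clean and falls under Lemma~\ref{lem:clean}(a). Two consecutive regular blocks share a cross-section, so $\kappa$ has the same value on both. If $B_1$ is regular, then $\kappa$ has its value on~$B_0$ too. The same holds for $B_q$ and~$B_{q+1}$, by the argument on triangles above. Thus a mixed edge has an end in an irregular block, or it lies inside $B_{q+1}$ and $B_q$ is irregular. Since $2\cdot96+3<200$, the number $\mu$ is at most $200$ times the number of irregular blocks. Together with~\eqref{eq:broken}, this gives
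\[
\ex(\kappa)\ \le\sum_{B\text{ irregular}}\Bigl(200+200\bigl(\varphi_B(F)-32\bigr)-4000\,[B\text{ is broken}]\Bigr).
\]
Every term is at most $3400$. The term of a broken block is at most $-600$, and by Lemma~\ref{lem:clean}(b) the term of a clean irregular block is at most~$-200$.

In (a), all degrees in $F$ are two, so every cross-section has an even number of used edges. Hence every irregular block is broken. As $\kappa$ is not constant, there is at least one irregular block, and $\ex(\kappa)<0$.

In (b), only the four blocks $B_a,B_{a+1},B_b,B_{b+1}$ can have positive terms. The graph $F$ has exactly two vertices of odd degree, namely one end of each split edge. Every cross-section of the blocks $B_{a+2},\dots,B_{b-1}$ separates these two vertices, so it has an odd number of used edges. These blocks, at least $248$ in number, are therefore irregular, and each is broken or clean. Hence $\ex(\kappa)\le4\cdot3400-248\cdot200=-36000$.
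\end{proof}

\section{Longest paths}\label{sec:paths}

Let $n=|V(H)|$, and let $\Gamma$ be obtained from $H$ by truncating every vertex. It is coherent by Proposition~\ref{prop:coherent}. In this section a \emph{triangle} is one of the $n$ triangles just created. Their edges are \emph{inner}, the edges inherited from $H$ are \emph{outer}, and the same words apply to the ladders. The triangles make it expensive to cross a ladder, compared with what a route can gain by its choice of the values~$x_v$.

Take $\ell=20n$. Give weight $2001$ to every rung of an inner ladder. In the ladder of an outer edge~$e$, give weight $4000-\psi(e)$ to the first rung and weight $4000$ to all the others, where
\[
\psi(e)=200\,\bigl(8-\varphi(e)\bigr).
\]
Note that $0\le\psi(e)\le1600$. Put
\[
W=8002\,\ell n+4001\,n-200\,(8n-32q).
\]
We first show that a route of weight at least $W$ determines a selection on~$H$.

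\begin{lemma}\label{lem:triangles}
Let $R$ be a route with $w(R)\ge W$ whose split ladders, if any, are outer. Then every vertex of $\Gamma$ has an idle color, and the three vertices of each triangle have the same one.
\end{lemma}
\begin{proof}
Charge to each triangle $2001\,\ell$ for each of its odd inner ladders, and $2000\,\ell$ for each outer ladder that is odd at its end at the triangle. The total charge is at least the weight that $R$ has in odd ladders and odd halves. The graph $\Gamma$ has $9n/2$ edges, so by Proposition~\ref{prop:ladder} the even ladders and halves contribute at most $8000\cdot9n/2=36000\,n$.

At every vertex of $\Gamma$ an even number of ladders is odd. So, if a triangle has $0$, $1$, $2$, or $3$ odd inner ladders, then $0$, $2$, $2$, or $0$ outer ladders are odd at it, respectively. Its charge is then $0$, $6001\,\ell$, $8002\,\ell$, or $6003\,\ell$. If some triangle did not have exactly two odd inner ladders, we would get
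\[
w(R)\ \le\ 8002\,\ell n-1999\,\ell+36000\,n\ <\ 8002\,\ell n\ <\ W .
\]
Hence each triangle has exactly one even inner ladder. The outer ladder that is even at the triangle is the one at the opposite vertex. These two ladders have the same color, and it is the idle color of all three vertices.
\end{proof}

For a route as in Lemma~\ref{lem:triangles}, let $\kappa_R(v)$ be the idle color on the triangle that replaces the vertex $v$ of~$H$. The used edges of the selection $\kappa_R$ are the outer edges with odd unsplit ladders, and its split edges are those with split ladders. We now bound the weight of $R$ in terms of the excess.

\begin{lemma}\label{lem:weight}
Let $R$ be a route as in Lemma~\ref{lem:triangles}.
\begin{enumerate}
\item[(a)] If $R$ is a cycle, then $w(R)\le W+\ex(\kappa_R)$. If, in addition, $\kappa_R$ is constant, then $R$ is alternating.
\item[(b)] If $R$ is a path, then $w(R)\le W+\ex(\kappa_R)+33601$.
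\end{enumerate}
\end{lemma}
\begin{proof}
Let $F$, $c$, and $\mu$ be defined from $\kappa_R$ as in Section~\ref{sec:aux}, and let $r$ be the number of crossed outer ladders. We claim that $F$ becomes connected when we add the edges of $H$ whose ladders are crossed or split. Otherwise $H$ has an edge cut in which the ladder of every edge has an empty gap. One such gap from each of these ladders gives an edge cut of $\Lambda(\Gamma)$ that $R$ avoids. This is impossible, since $R$ is connected and contains a link at every vertex of~$\Gamma$. Hence
\begin{equation}\label{eq:crossed}
r\ge c-1\ \text{ if $R$ is a cycle,}\qquad r\ge c-3\ \text{ if $R$ is a path.}
\end{equation}

Write each triangle as $T=yzy'$, where $z$ is the vertex at which the outer ladder is even, and put
\[
g(T)=2001\,(x_y+x_{y'})+4000\,x_z-2001\,[x_y=x_z]-2001\,[x_{y'}=x_z].
\]
The positive terms account for the rungs gained in the even ladders at~$T$, and the negative terms for the rungs lost in its two odd inner ladders. If $x_z=1$, then $g(T)=4000$. If $x_z=0$, then $g(T)=4002\,(x_y+x_{y'}-1)$. Therefore
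\begin{equation}\label{eq:triangle}
g(T)\le4000+x_y+x_{y'},\quad\text{with equality if and only if } x_y=x_{y'}\ne x_z .
\end{equation}
For a used edge $e$ whose ends in $\Gamma$ are $u$ and~$v$, put $h(e)=[\,e\text{ is not mixed and }x_u=x_v]$. Then
\begin{equation}\label{eq:edge}
x_u+x_v-2h(e)\le1+[\,e\text{ is mixed}\,].
\end{equation}
If $e$ is not mixed, equality holds in \eqref{eq:edge} if and only if $x_u\ne x_v$.

(a) The rungs of the odd ladders have total weight $8002\,\ell n-\psi(F)$, where $\psi(F)=\sum_{e\in F}\psi(e)$. Every rung weighs at least~$2$, so Proposition~\ref{prop:rungs} gives
\begin{equation}\label{eq:main}
w(R)\ \le\ 8002\,\ell n-\psi(F)+\sum_Tg(T)-2\sum_{e\in F}h(e)-8000\,r .
\end{equation}
The graph $F$ has $n$ edges, and their ends in $\Gamma$ are exactly the vertices $y,y'$ of the triangles. By \eqref{eq:crossed}, \eqref{eq:triangle}, and~\eqref{eq:edge},
\[
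w(R)\le8002\,\ell n-200\bigl(8n-\varphi(F)\bigr)+4000\,n+n+\mu-8000\,(c-1)=W+\ex(\kappa_R).
\]
If $\kappa_R$ is constant, then its excess is~$0$. As $w(R)\ge W$, all the inequalities used are then equalities. Equality in \eqref{eq:crossed} gives $r=0$. Equality in \eqref{eq:triangle} and \eqref{eq:edge} shows that $x_u\ne x_v$ for every edge $uv$ of $\Gamma$ with an odd ladder. Equality in \eqref{eq:main} then shows that no rung of an odd ladder is missed and that no inner ladder is crossed. So $R$ is alternating.

(b) We repeat the computation and list what changes. The odd halves of the two split ladders are still covered by the term $8002\,\ell n$. The two even halves contain at most four rungs of~$R$, so \eqref{eq:main} holds with $16000$ added to its right-hand side. The graph $F$ now has $n-1$ edges. Hence $\psi(F)=200\bigl(8n-\varphi(F)\bigr)-1600$, and the right-hand sides of \eqref{eq:edge} add up to $n-1+\mu$. Two of the vertices $y,y'$ are not ends of used edges, and they add at most $2$ in~\eqref{eq:triangle}. Finally, the weaker bound on $r$ in \eqref{eq:crossed} adds $16000$. The total increase is $16000+1600-1+2+16000=33601$.
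\end{proof}

\begin{lemma}\label{lem:balanced}
The weight $w$ is balanced with value~$W$.
\end{lemma}
\begin{proof}
Let $C$ be a cycle with $w(C)\ge W$. By Lemma~\ref{lem:weight}(a), $\ex(\kappa_C)\ge0$. So $\kappa_C$ is constant by Lemma~\ref{lem:excess}(a). By Lemma~\ref{lem:weight}(a) again, $w(C)=W$ and $C$ is alternating. This is~(B1).

For (B2), take a full cycle as in Proposition~\ref{prop:six}(a). Its odd ladders contribute $8002\,\ell n-200\,(8n-32q)$. In the even ladders it avoids the first rungs. The triple $(x_y,x_z,x_{y'})$ is $(0,1,0)$ in half of the triangles and $(1,0,1)$ in the other half. So the even ladders contribute $(4000+4002)\,n/2=4001\,n$, and the cycle has weight~$W$.
\end{proof}

We now have everything needed for the main theorem.

\begin{theorem}\label{thm:paths}
There is a connected planar graph of maximum degree three in which some six longest paths have no common vertex, while any five longest paths have one.
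\end{theorem}
\begin{proof}
Let $S=S(\Gamma,w)$ and let $L$ be the length of its longest cycles. By Lemma~\ref{lem:balanced} and Proposition~\ref{prop:balanced}, we have $L\ge3NW+3$, and $S$ has longest cycles $C_1,\dots,C_6$ of the six different types.

For $1\le m\le6$, choose an edge $e_m\in Z_{250m}$ whose color is not the idle color of~$C_m$. The ladder of $e_m$ is odd for~$C_m$, so $C_m$ contains one edge of its middle gap. In $S$ this edge is a path of length three; let $p_m$ and $p_m'$ be its interior vertices. Let $G$ be obtained from $S$ by attaching a pendant path of length $D=|E(S)|+1$ at each of these twelve vertices. By Proposition~\ref{prop:planar}, $G$ is connected and planar, and its maximum degree is three.

A path of $G$ has edges in at most two pendant paths. If it has edges in at most one, then its length is less than~$2D$. So every longest path of $G$ consists of two whole pendant paths and a path $P$ of $S$ between two of the twelve vertices. We bound the length of any such~$P$.

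\medskip
\noindent\emph{Case 1.} The ends of $P$ are $p_m$ and $p_m'$ for some~$m$.

\smallskip
Either $P$ is the edge $p_mp_m'$, or it forms a cycle with that edge. Hence $|P|\le L-1$, with equality exactly when $P+p_mp_m'$ is a longest cycle of~$S$. Equality holds for $P=C_m-p_mp_m'$.

\medskip
\noindent\emph{Case 2.} The ends of $P$ lie in the ladders of $e_m$ and $e_{m'}$, where $m<m'$.

\smallskip
Now $P$ is a route in which these two outer ladders are split. If $w(P)\ge W$, then Lemmas~\ref{lem:weight}(b) and~\ref{lem:excess}(b) give $w(P)\le W-36000+33601<W$, a contradiction. So $w(P)<W$, and $|P|\le3NW<L-1$ by~\eqref{eq:light}.

\medskip
It follows that each $C_m-p_mp_m'$, extended by its two pendant paths, is a longest path $P_m$ of~$G$. The paths $P_1,\dots,P_6$ use different pendant paths, and they have no common vertex in $S$ because $C_1,\dots,C_6$ have none. It also follows that every longest path of $G$ contains all vertices of some longest cycle of~$S$. By Proposition~\ref{prop:balanced}, any five longest paths have a common vertex.
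\end{proof}

Theorem~\ref{thm:paths} disproves the conjecture of Ekstein \etal~\cite{EFKT}. Combined with the examples of Skupie\'n~\cite{Skupien} for $k\ge7$, it gives the following.

\begin{corollary}
For every integer $k\ge6$, there is a connected graph in which some $k$ longest paths have no common vertex, while any $k-1$ longest paths have one.
\end{corollary}

\section{Conclusion and future work}\label{sec:end}

The least number of longest paths of a connected graph that can fail to have a common vertex is now known to lie between three and six, and the same holds for longest cycles of 2-connected graphs. Our construction does not reach five, by Proposition~\ref{prop:six}(c), and in particular it leaves Zamfirescu's question on three longest paths open.

We made no attempt to keep the graphs small, and the one in Theorem~\ref{thm:paths} is very large. Seven longest paths with no common vertex already occur on 17 vertices~\cite{Skupien}, so one may ask for the least order of an example with six. Our graphs also depend on long subdivided edges, and we do not know whether six longest paths, or six longest cycles, can have empty intersection in a 3-connected graph.

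\begin{thebibliography}{99}

\bibitem{Axenovich} M.~Axenovich. When do three longest paths have a common vertex? \emph{Discrete Math. Algorithms Appl.} 1 (2009), 115--120.

\bibitem{CFGGL} M.~R. Cerioli, C.~G. Fernandes, R.~G\'omez, J.~Guti\'errez, and P.~T. Lima. Transversals of longest paths. \emph{Discrete Math.} 343 (2020), 111717.

\bibitem{Chen} G.~Chen, J.~Ehrenm\"uller, C.~G. Fernandes, C.~G. Heise, S.~Shan, P.~Yang, and A.~N. Yates. Nonempty intersection of longest paths in series-parallel graphs. \emph{Discrete Math.} 340 (2017), 287--304.

\bibitem{Rezende} S.~F. de Rezende, C.~G. Fernandes, D.~M. Martin, and Y.~Wakabayashi. Intersecting longest paths. \emph{Discrete Math.} 313 (2013), 1401--1408.

\bibitem{EFKT} J.~Ekstein, S.~Fujita, A.~Kabela, and J.~Teska. Bounding the distance among longest paths in a connected graph. \emph{Discrete Math.} 341 (2018), 1155--1159. arXiv:1607.08850.

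\bibitem{Gallai} T.~Gallai. Problem 4. In P.~Erd\H{o}s and G.~Katona, editors, \emph{Theory of Graphs (Tihany, 1966)}, page 362. Academic Press, 1968.

\bibitem{GJT} M.~R. Garey, D.~S. Johnson, and R.~E. Tarjan. The planar Hamiltonian circuit problem is NP-complete. \emph{SIAM J. Comput.} 5 (1976), 704--714.

\bibitem{GV} J.~Guti\'errez and C.~Valqui. Bi-traceable graphs, the intersection of three longest paths and Hippchen's conjecture. arXiv:2101.07859, 2021.

\bibitem{JS} S.~Jendrol' and Z.~Skupie\'n. Exact numbers of longest cycles with empty intersection. \emph{European J. Combin.} 18 (1997), 575--578.

\bibitem{Kotzig} A.~Kotzig. Hamilton graphs and Hamilton circuits. In \emph{Theory of Graphs and its Applications (Smolenice, 1963)}, pages 63--82. Prague, 1964.

\bibitem{NSTW} S.~Norin, R.~Steiner, S.~Thomass\'e, and P.~Wollan. Small hitting sets for longest paths and cycles. Preprint, 2025.

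\bibitem{Skupien} Z.~Skupie\'n. Smallest sets of longest paths with empty intersection. \emph{Combin. Probab. Comput.} 5 (1996), 429--436.

\bibitem{Walther} H.~Walther. \"Uber die Nichtexistenz eines Knotenpunktes, durch den alle l\"angsten Wege eines Graphen gehen. \emph{J. Combin. Theory} 6 (1969), 1--6.

\bibitem{WV} H.~Walther and H.-J. Voss. \emph{\"Uber Kreise in Graphen}. VEB Deutscher Verlag der Wissenschaften, 1974.

\bibitem{Z76} T.~Zamfirescu. On longest paths and circuits in graphs. \emph{Math. Scand.} 38 (1976), 211--239.

\bibitem{Z01} T.~Zamfirescu. Intersecting longest paths or cycles: a short survey. \emph{An. Univ. Craiova Ser. Mat. Inform.} 28 (2001), 1--9.

\end{thebibliography}

\end{document}
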